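\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Odd solutions to NLS at and above the threshold]{Odd solutions to the nonlinear Schr\"odinger equation in one dimension at and above the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study odd $H^1$ solutions of the focusing $L^2$-supercritical Schr\"odinger equation on the line. Gustafson and Inui proved that, at the mass-energy level of two ground states, they scatter if the virial functional is positive, and blow up if it is negative and the variance is finite. We remove the variance assumption and extend the classification beyond this level. Slightly above it, in each time direction, every odd solution scatters, blows up in finite time, or stays close to two solitons whose distance tends to infinity. All nine combinations occur, and the data of the third kind form a Lipschitz hypersurface between those of the other two.
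\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $p>5$. This paper concerns the long-time behavior of solutions to
\begin{equation}\label{NLS}\tag{NLS}
i\partial_tu+\partial_x^2u+|u|^{p-1}u=0,\qquad u(0)=u_0\in H^1(\R).
\end{equation}
Each $u_0$ generates a unique maximal solution $u\in C((T_-,T_+);H^1)$, which conserves
\[
M(u)=\|u\|_{L^2}^2,\qquad E(u)=\frac12\|\partial_xu\|_{L^2}^2-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1};
\]
see \cite{Caz03}. We say that $u$ \emph{blows up} in positive time if $T_+<\infty$, in which case $\|\partial_xu(t)\|_{L^2}\to\infty$ as $t\to T_+$. It \emph{grows up} if $T_+=\infty$ and it is unbounded in $H^1$ on $[0,\infty)$. It \emph{scatters} if $T_+=\infty$ and $e^{-it\partial_x^2}u(t)$ converges in $H^1$ as $t\to\infty$. The ground state and the virial functional are
\begin{gather*}
Q(x)=\Big(\frac{p+1}2\Big)^{\frac1{p-1}}\cosh\Big(\frac{p-1}2x\Big)^{-\frac2{p-1}},\qquad -Q''+Q=Q^p,\\
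K(u)=\|\partial_xu\|_{L^2}^2-\frac{p-1}{2(p+1)}\|u\|_{L^{p+1}}^{p+1}.
\end{gather*}
The product $EM^\sigma$ is scale invariant for $\sigma=(p+3)/(p-5)$. Solutions with $EM^\sigma<E(Q)M(Q)^\sigma$ were studied in \cite{AkNa13,FXC11}, and the case of equality in \cite{CFR22,GI23}, following \cite{DuRo10}. For odd solutions the threshold is higher.

\begin{theorem*}[Inui \cite{Inui17}]
Let $u_0\neq0$ be odd with $E(u_0)M(u_0)^\sigma<2^{1+\sigma}E(Q)M(Q)^\sigma$. If $K(u_0)>0$, then $u$ scatters in both time directions. If $K(u_0)<0$, then $u$ blows up or grows up.
\end{theorem*}

\begin{theorem*}[Gustafson and Inui \cite{GI22}]
Let $u_0$ be odd with $E(u_0)M(u_0)^\sigma=2^{1+\sigma}E(Q)M(Q)^\sigma$. If $K(u_0)>0$, then $u$ scatters in both time directions. If $K(u_0)<0$ and $xu_0\in L^2$, then $u$ blows up in both time directions.
\end{theorem*}

These results leave two questions: whether $xu_0\in L^2$ is needed, and what happens above the threshold.

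Yang \cite{Yang26} recently excluded grow-up below the ground state for the 3d cubic equation. Liu and Yang \cite{LiYa26} extended this to dimensions $d\ge2$ and $1+4/d<p\le1+4/(d-1)$. Both results need a strict gap below the ground state level. At that level, the known result without variance or symmetry still allows grow-up \cite{GI23}.

Above the ground state, Nakanishi and Schlag \cite{NaSc12} classified the radial solutions of the 3d cubic equation into nine sets. Their treatment of blow-up uses the radial Sobolev inequality, which has no counterpart on the line. Criteria beyond the threshold for data of finite variance are given in \cite{DuRo15}. On the line, stable manifolds are known near one soliton \cite{KrSc06,Cuc09} and near well-separated multi-solitons \cite{ChMo25}; see \cite{CMM11} for the existence of the latter. To our knowledge, there is no classification of odd solutions in any range above their threshold.

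\subsection{Main results}

Let $H^1_\odd$ be the space of odd functions in $H^1(\R)$. For $f\in H^1_\odd\setminus\{0\}$ we measure the height above the threshold by
\[
\cE(f):=\Big(\frac{M(f)}{2M(Q)}\Big)^\sigma E(f)-2E(Q).
\]
The two theorems above concern $\cE<0$ and $\cE=0$. We call $f$ \emph{normalized} if $M(f)=2M(Q)$. The scaling $u\mapsto\omega^{1/(p-1)}u(\omega t,\sqrt\omega x)$ preserves $\cE$ and normalizes any nonzero odd solution. We write $\cR_yf(x)=f(x-y)-f(-x-y)$.

\begin{theorem}\label{thm1}
Let $u_0\in H^1_\odd$ satisfy $\cE(u_0)\le0$ and $K(u_0)<0$. Then $u$ blows up in finite time in both time directions.
\end{theorem}

\begin{theorem}\label{thm2}
There exist $\varepsilon_0,C_0>0$, depending only on $p$, with the following property. If $u_0\in H^1_\odd\setminus\{0\}$ and $\cE(u_0)<\varepsilon_0$, then exactly one of the following holds in positive time.
\begin{enumerate}
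\item $u$ scatters.
\item $u$ blows up in finite time.
\item $u$ is \emph{trapped}: $\cE(u_0)>0$, $T_+=\infty$, and, after normalization, there are $\theta(t)\in\R$ and $y(t)\to\infty$ such that
\[
\|u(t)-e^{i\theta(t)}\cR_{y(t)}Q\|_{H^1}\le C_0\,\cE(u_0)^{1/2}\quad\text{for all large }t.
\]
\end{enumerate}
The same holds in negative time. In particular, $u$ does not grow up.
\end{theorem}

\begin{theorem}\label{thm3}
If $\varepsilon_0$ is small enough, then the following hold.
\begin{enumerate}
\item For every $\varepsilon\in(0,\varepsilon_0]$, each of the nine combinations of a behavior in positive time and a behavior in negative time is realized by an odd solution with $\cE<\varepsilon$.
\item Let $\cE(u_0)<\varepsilon_0$ and let $u$ be trapped in positive time. Then there are a closed hyperplane $H\subset H^1_\odd$ and a bi-Lipschitz homeomorphism $(h,s)$ from a neighborhood of $u_0$ in $H^1_\odd$ onto an open subset of $H\times\R$ such that, in positive time, data with $s<0$ scatter, data with $s=0$ are trapped, and data with $s>0$ blow up.
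\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem \ref{thm3} (1), $\cE\le0$ is the exact range of the dichotomy between scattering and blow-up, and Theorem \ref{thm1} fails at any higher level. The order $\cE^{1/2}$ in Theorem \ref{thm2} is optimal for every trapped solution, by Lemma \ref{lem:var} (2).
\end{remark}

\begin{remark}
The constant $\varepsilon_0$ is not explicit. We do not prove that a trapped solution resolves into two solitons and a free wave; this remains open.
\end{remark}

\subsection{Idea of proof}

We use the functional $W=\int G\,\im(\bar u\partial_xu)\,dx$, where $G$ is the bounded, solution-dependent multiplier invented by Yang \cite{Yang26} and developed by Liu and Yang \cite{LiYa26}. Their argument gives $W'\le2K+C\delta(\|\partial_xu\|_{L^2}^2+M)$ with $\delta$ as small as we like. This suffices when $\cE<0$. It gives nothing near the solitons, where $K$ is small.

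The main new estimate is that the error is at most $C(\delta d+d^2)$, where $d$ is the distance to the soliton pairs. It holds because the momentum flux of $Q$ vanishes pointwise. It yields
\[
\int_{t_1}^{t_2}|\mu|\,dt\lesssim|\mu(t_1)|+|\mu(t_2)|
\]
on suitable intervals, where $\mu$ is the kinetic energy deficit defined below. Inequalities of this form appear in \cite{DuRo10,GI22,GI23}, with a factor depending on the position of the solution. Ours has no such factor, needs no compactness or $H^1$ bound, and survives above the threshold. It gives Theorem \ref{thm1} and the blow-up half of a one-pass theorem in the sense of \cite{NaSc12}.

The scattering half follows by compactness from the threshold results of \cite{CFR22,GI22}. The solitons separate because the momentum on the half line is monotone, combined with unique continuation. Theorem \ref{thm3} follows from a shooting argument and an invariant cone, in the spirit of \cite{BaJo89,NaSc12}.

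\subsection{Notation}

We set $\langle f,g\rangle=\re\int f\bar g$, write $\perp$ for this product, and put $\|f\|^2=\|f\|_{L^2}^2+\|f'\|_{L^2}^2$. Implicit constants depend only on $p$ unless a subscript says otherwise. If $f\in H^1_\odd$, its restrictions $f^\pm$ to $\pm x>0$, extended by zero, belong to $H^1(\R)$. For $z=(\theta,y)\in\R^2$ and $f\neq0$ we define
\begin{gather*}
\pi_zf=e^{-i\theta}f^+(\cdot+y),\qquad d(f)=\inf_z\|\pi_zf-Q\|,\\
\mu(f)=2\|Q'\|_{L^2}^2-\Big(\frac{M(f)}{2M(Q)}\Big)^\sigma\|f'\|_{L^2}^2,\qquad j(f)=\im(\bar ff').
\end{gather*}
Like $\cE$, the functional $\mu$ is scale invariant. Along a solution we write $\mu(t)$, $d(t)$, $j(t)$. Statements for negative time follow by considering $\overline{u(-t)}$.

\section{Preliminaries}

\subsection{Variational argument}

The Pohozaev identities give $M(Q)=2\sigma E(Q)$ and $\|Q'\|_{L^2}^2=\frac{p-1}{p+3}M(Q)$. Since $K(f)=\frac{p-1}2E(f)-\frac{p-5}4\|f'\|_{L^2}^2$, every normalized $f$ satisfies
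\begin{equation}\label{eq:K}
2K(f)=\kappa\mu(f)+(p-1)\cE(f),\qquad\kappa:=\frac{p-5}2.
\end{equation}
The sharp Gagliardo--Nirenberg inequality \cite{Wei83}, applied to $f^+$, shows that
\begin{equation}\label{eq:GN}
\mu(f)\ge0\ \Longrightarrow\ K(f)\ge0\text{ and }E(f)>0,\qquad\mu(f)>0\ \Longrightarrow\ K(f)>0.
\end{equation}
Let $L_+=-\partial_x^2+1-pQ^{p-1}$ and $L_-=-\partial_x^2+1-Q^{p-1}\ge0$. For $g=g_1+ig_2$ put
\[
\Phi(g)=\langle L_+g_1,g_1\rangle+\langle L_-g_2,g_2\rangle.
\]
This is the Hessian of $E+M/2$ at $Q$, and $iQ$, $Q'$ lie in its kernel. By \cite[Lemma 3.5]{CFR22}, $\Phi(g)\gtrsim\|g\|^2$ if $g\perp iQ,Q',Q^p$. Splitting off a multiple of $Q$, we get
\begin{equation}\label{eq:coer}
\Phi(g)\ge c\|g\|^2-C\langle g,Q^p\rangle^2\qquad\text{if }g\perp iQ,Q'.
\end{equation}

\begin{lemma}\label{lem:var}
Let $f,f_n\in H^1_\odd\setminus\{0\}$.
\begin{enumerate}
\item If $\pi_{(\theta_n,y_n)}f_n\to Q$ in $H^1$, then $y_n\to\infty$. Moreover, $d(f)>0$.
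\item If $g=\pi_zf-Q$ is small in $H^1$, then $\cE(f)=O(\|g\|^2)$ and
\[
\mu(f)=-\lambda(g)+O(\|g\|^2),\qquad\lambda(g):=4\langle Q',g'\rangle+\tfrac{4(p-1)}{p-5}\langle Q,g\rangle.
\]
\item If $f$ is normalized and $\cE(f)\le\eta^2$ with $0\le\eta\le1$, then
\[
d(f)\lesssim\min\{|\mu(f)|+\eta,\ (1+|\mu(f)|)^{1/2}\}.
\]
\item $\|j(f)/|f|\|_{L^2}\lesssim d(f)$, where the quotient is $0$ on $\{f=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $\pi_{(\theta_n,y_n)}f_n$ vanishes on $x<-y_n$, while $Q>0$. Hence $y_n\to\infty$. If $f_n=f$ for all $n$, this would force weak convergence to $0$. So $d(f)>0$.

(2) We have $\cE(f)=2(M(Q+g)/M(Q))^\sigma E(Q+g)-2E(Q)$. Its derivative at $g=0$ vanishes, because $E'(Q)=-M'(Q)/2$ and $M(Q)=2\sigma E(Q)$. The expansion of $\mu$ is obtained in the same way.

(3) Clearly $d(f)\le\|f\|+\|Q\|\lesssim(1+|\mu|)^{1/2}$. So we may assume that $|\mu|+\eta$ is small. As $|\mu|+\eta\to0$, the functions $f^+$ are asymptotically optimal in the Gagliardo--Nirenberg inequality, and their mass and kinetic energy tend to those of $Q$. Such sequences converge to $Q$ up to phases and translations \cite{Lio84,CFR22}. Hence $d(f)$ is small.

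Choose $z$ minimizing $\|\pi_zf-Q\|_{L^2}$. Then $g=\pi_zf-Q$ is small in $H^1$ and $g\perp iQ,Q'$. Since $M(Q+g)=M(Q)$,
\[
\eta^2\ge\cE(f)=\Phi(g)+O(\|g\|^3),\qquad-\mu/2=\|Q+g\|^2-\|Q\|^2=2\langle g,Q^p\rangle+\|g\|^2.
\]
Now \eqref{eq:coer} gives $\|g\|^2\lesssim\eta^2+\mu^2$.

(4) Write $v=\pi_zf=Q+g$. Then $j(v)=\im(\bar vg')-Q'\im v$ and $\im v=\im g$. Since $|Q'|\le Q\le|v|+|g|$, we get $|j(v)|\le|v|(|g'|+2|g|)$. Integrate, use oddness, and take the infimum over $z$.
\end{proof}

\subsection{Known results on scattering}

Let $X(I)=L^a_t(I;L^{p+1}_x)$ with $a=2(p^2-1)/(p+3)$. A solution scatters in positive time if and only if $\|u\|_{X(0,T_+)}<\infty$; see \cite{FXC11}. By the Gagliardo--Nirenberg inequality, the results quoted in the introduction contain the following.

\begin{proposition}\label{prop:known}
Let $v$ be a solution of \eqref{NLS} and $t_0\in(T_-,T_+)$.
\begin{enumerate}
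\item \textup{(\cite{Inui17,GI22})} If $v$ is odd, $M(v)\le2M(Q)$, $E(v)\le2E(Q)$ and $\|\partial_xv(t_0)\|_{L^2}^2<2\|Q'\|_{L^2}^2$, then $v$ scatters in both directions.
\item \textup{(\cite{AkNa13,FXC11,CFR22})} If $M(v)\le M(Q)$, $E(v)\le E(Q)$ and $\|\partial_xv(t_0)\|_{L^2}<\|Q'\|_{L^2}$, then $v$ is global and scatters in at least one direction. It scatters in both if $M(v)<M(Q)$.
\end{enumerate}
\end{proposition}

We also use the profile decomposition of \cite{FXC11} in its odd form, together with its standard consequence under the long time perturbation lemma; see \cite{Inui17} and \cite[Sections 2.2 and 5.1]{GI22}.

\begin{proposition}\label{prop:profile}
Let $u_n$ be solutions with $u_n(0)$ bounded in $H^1_\odd$. Along a subsequence, $u_n(0)=\sum_{k=1}^J\psi_n^k+R_n^J$ for every $J$, where $R_n^J$ is odd and each profile has one of the forms
\begin{align*}
\psi_n^k&=e^{-it_n^k\partial_x^2}\psi^k,\quad\psi^k\in H^1_\odd&&\text{(first kind)},\\
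\psi_n^k&=e^{-it_n^k\partial_x^2}\cR_{x_n^k}\psi^k,\quad\psi^k\in H^1,\ x_n^k\to\infty&&\text{(second kind)},
\end{align*}
with $t_n^k\equiv0$ or $t_n^k\to\pm\infty$. The quantities $M$, $E$ and $\|\partial_x\cdot\|_{L^2}^2$ of $u_n(0)$ equal the sums of those of the $J+1$ terms, up to $o(1)$ as $n\to\infty$.

Let $U^k$ be the solution with $\|U^k(-t_n^k)-e^{-it_n^k\partial_x^2}\psi^k\|\to0$. If $\limsup_n\|U^k\|_{X(-t_n^k,\infty)}<\infty$ for every $k$, then $\limsup_n\|u_n\|_{X(0,\infty)}<\infty$. The same holds in negative time.
\end{proposition}

\subsection{Local conservation laws}

Since $p>5$, data in $H^3$ give solutions in $C_tH^3\cap C^1_tH^1$ on the whole interval $(T_-,T_+)$. For these solutions $\rho=|u|^2$ and $j=j(u)$ satisfy
\begin{equation}\label{eq:laws}
\begin{gathered}
\partial_t\rho=-2\partial_xj,\qquad\partial_tj=-\partial_x\Sigma(u),\\
\Sigma(u):=2|\partial_xu|^2-\tfrac{p-1}{p+1}|u|^{p+1}-\tfrac12\partial_x^2|u|^2.
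\end{gathered}
\end{equation}
Note that $\int\Sigma(u)\,dx=2K(u)$. Since $Q'^2=Q^2-\frac2{p+1}Q^{p+1}$, we have $\Sigma(Q)\equiv0$. Every odd $H^1$ solution is a limit of odd $H^3$ solutions in $C_tH^1$ on compact time intervals.

\section{The virial functional}

\subsection{The multiplier}

Fix $0<\delta<1$ and put $s_1=\delta^2$, $s_0=s_1e^{-1/\delta}$. For $f\in H^1$ let $F[f](x)=\int_{-\infty}^x|f|^2$. The next lemma and its proof are due to Yang \cite{Yang26} and Liu and Yang \cite{LiYa26}. We include the proof in the form that we need.

\begin{lemma}\label{lem:G}
To each $f\in H^1\setminus\{0\}$ one can assign a Lipschitz function $G=G[f]$ such that, with $\beta=1-G'$, the following hold.
\begin{enumerate}
\item $0\le G\le M(f)/s_0$, $0\le\beta\le1$, and $\beta=0$ on $\{|f|\ge\delta\}$. The map $f\mapsto G[f]$ is continuous into $L^\infty$.
\item If $f\in H^2$, then $\beta$ is Lipschitz and $\|f\beta'\|_{L^2}\lesssim\delta\|f'\|_{L^2}$.
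\item If $F[f_1]-F[f_2]\in L^2$, then $G[f_1]-G[f_2]\in L^2$ and
\[
s_0\|G[f_1]-G[f_2]\|_{L^2}^2\le\langle G[f_1]-G[f_2],F[f_1]-F[f_2]\rangle.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=|f|^2$, $F=F[f]$, and
\[
U(x,h)=2\int_0^1(1-r)\rho(x+rh)\,dr,\qquad\rho^*(x)=\sup_{h\in\R}U(x,h)\ge\rho(x).
\]
The function $\rho^*$ is positive and continuous. It tends to $0$ at infinity, because $\rho$ does and $U\le2M(f)/|h|$.

For $s>0$ let $\hat q$ be the least concave majorant of $q(x)=s^{-1}\int_0^xF-x^2/2$, and set $D=\hat q-q\ge0$. We have
\[
q(x+h)-q(x)-hq'(x)=\tfrac12h^2\big(s^{-1}U(x,h)-1\big).
\]
Thus the tangent at $x$ lies above $q$ exactly when $\rho^*(x)\le s$. Hence $\Omega:=\{D>0\}=\{\rho^*>s\}$, which is bounded. The function $\hat q$ is $C^1$ and is affine on each component of $\Omega$. Therefore $G_s:=x+\hat q'=F/s+D'$ is Lipschitz and equals $F/s$ outside $\Omega$, and
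\[
G_s'=1\ \text{ on }\Omega,\qquad G_s'=\rho/s\le1\ \text{ a.e. outside }\Omega.
\]
In particular $0\le G_s\le M(f)/s$ and $(1-G_s')D=0$. Define
\[
G=\delta\int_{s_0}^{s_1}G_s\,\frac{ds}s,
\]
which is an average of the $G_s$. With $\tau=\min\{s_1,\max\{\rho^*,s_0\}\}$ we have
\begin{equation}\label{eq:beta}
\beta=\delta\int_\tau^{s_1}\Big(1-\frac\rho s\Big)\frac{ds}s.
\end{equation}

(1) The bounds follow from the construction. If $f_n\to f$ in $H^1$, then $\rho_n$ and $\rho_n^*$ converge uniformly, so $G[f_n]'\to G[f]'$ pointwise by \eqref{eq:beta}. These functions are nonnegative, and their integrals are a fixed multiple of the mass. Hence they converge in $L^1$, and $G[f_n]$ converges uniformly.

(2) Here $U$ is $C^1$ and $\rho^*$ is Lipschitz. Let $\rho^*$ be differentiable at $x$. The supremum is attained at some $h$, where $\partial_hU=0$ and $(\rho^*)'=\partial_xU$. If $h=0$, then $\partial_xU=3\partial_hU=0$. If $h\ne0$, let $m$ be the mean of $\rho$ between $x$ and $x+h$. Then
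\[
\partial_hU=\frac2h(m-U),\qquad\partial_xU=\frac2h(m-\rho(x)).
\]
So $\rho^*(x)=m=|f(x')|^2$ for some $x'$ between $x$ and $x+h$, and
\[
|(\rho^*)'(x)|=\frac2{|h|}\big(|f(x')|^2-|f(x)|^2\big)\le4\sqrt{\rho^*(x)}\,\mathcal Mf'(x),
\]
where $\mathcal M$ is the uncentered maximal operator. Differentiating \eqref{eq:beta},
\[
\beta'=-\delta\Big(1-\frac\rho\tau\Big)\frac{\tau'}\tau-\delta\Big(\frac1\tau-\frac1{s_1}\Big)\rho'.
\]
Both terms vanish a.e.\ on $\{\tau=s_1\}$, and $\rho\le\rho^*\le\tau$ elsewhere. Thus $|f\beta'|\le\delta(4\mathcal Mf'+2|f'|)$, and the maximal theorem applies.

(3) Write $\Delta$ for the difference between the quantities attached to $f_1$ and $f_2$. Since $\Delta G_s-\Delta F/s=\Delta D'$ has compact support and $(1-G_{s,k}')D_k=0$ for $k=1,2$,
\[
\langle\Delta G_s,\Delta G_s-\Delta F/s\rangle=-\int\Delta G_s'\,\Delta D=-\int(1-G_{s,2}')D_1-\int(1-G_{s,1}')D_2\le0.
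\]
So $s_0\|\Delta G_s\|_{L^2}^2\le\langle\Delta G_s,\Delta F\rangle$ for $s\ge s_0$. Average in $s$ and use Jensen's inequality.
\end{proof}

\subsection{Estimate of the error near the solitons}

We define
\[
W(f)=\int G[f]\,j(f)\,dx.
\]
By Lemma \ref{lem:G} (1), $W$ is continuous on $H^1\setminus\{0\}$.

\begin{proposition}\label{prop:virial}
For a nonzero odd solution $u$, the function $W(t)=W(u(t))$ is locally Lipschitz, and for a.e.\ $t$,
\begin{gather}
W'-2K(u)\le C\delta\big(\|\partial_xu\|_{L^2}^2+M(u)\big),\label{eq:far}\\
-C\delta d-C_\delta d^2\le W'-2K(u)\le C(\delta d+d^2)\qquad\text{if }d=d(t)<1.\label{eq:near}
\end{gather}
The constant $C$ does not depend on $\delta$.
\end{proposition}

\begin{proof}
We first let $u$ be an $H^3$ solution. By \eqref{eq:laws}, $\partial_tF=-2j$. Lemma \ref{lem:G} (3) shows that $G(t)-G(t_0)$ is locally Lipschitz with values in $L^2$, and that $s_0\|\partial_tG\|_{L^2}^2\le-2\langle\partial_tG,j\rangle$ for a.e.\ $t$. Using \eqref{eq:laws} again, we obtain
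\begin{equation}\label{eq:Wid}
W'=2K(u)-B(u)+\langle\partial_tG,j\rangle,\qquad-\frac2{s_0}\|j\|_{L^2}^2\le\langle\partial_tG,j\rangle\le0.
\end{equation}
Here $\beta=1-G[u(t)]'$ is regarded as fixed, and for $v\in H^1$,
\[
B(v):=\int\beta\Big(2|v'|^2-\frac{p-1}{p+1}|v|^{p+1}\Big)dx+\frac12\int\beta'(|v|^2)'\,dx.
\]
Lemma \ref{lem:G} gives $-B(u)\le\delta^{p-1}M(u)+C\delta\|\partial_xu\|_{L^2}^2$, which proves \eqref{eq:far}. It also bounds $|W'|$ in terms of $\delta$ and $\|u\|$.

Now let $d<1$. Then $\|j\|_{L^2}\lesssim d$ by Lemma \ref{lem:var} (4). So \eqref{eq:near} follows once we show that $|B(u)|\lesssim\delta d+d^2$. We have $B(u)=B(u^+)+B(u^-)$. Let $v$ be either $u^+$ or $u^-$. After rotating the phase of $v$, and translating both $v$ and $\beta$, we have
\[
v=Q+g,\qquad\|g\|\le2d,\qquad\|v\beta'\|_{L^2}\lesssim\delta,\qquad|v|\le\delta\ \text{ on }\{\beta\ne0\}.
\]
Since $B(Q)=\int\beta\,\Sigma(Q)=0$, it suffices to estimate $B(v)-B(Q)$.

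On $\{\beta\neq0\}$ we have $Q\le\delta+2d$. The exponential decay of $Q$ gives $\|Q\|_{L^2(\beta\neq0)}\lesssim\delta+d$. Hence the first integrals in $B(v)$ and $B(Q)$ differ by at most
\[
C\int_{\beta\ne0}\Big(Q(|g|+|g'|)+|g|^2+|g'|^2\Big)dx\lesssim\delta d+d^2.
\]
In the second integrals we control $\beta'$ only with the weight $v$. Let $b=Q'/Q=-\tanh(\frac{p-1}2x)$. Using $Q=\bar v-\bar g$, we find
\[
\tfrac12(|v|^2-Q^2)'=\re(\bar vg')+bQ\re g=\re\big(\bar v(g'+bg)\big)-b|g|^2.
\]
We integrate the last term by parts and get
\[
\frac12\int\beta'(|v|^2-Q^2)'=\re\int\beta'\bar v\,(g'+bg)+\int\beta\,(b|g|^2)'=O(\delta d+d^2).
\]
This proves \eqref{eq:near}.

For an $H^1$ solution, approximate by $H^3$ solutions and pass to the limit in the time-integrated inequalities. This is possible because $W$, $K$ and $d$ are continuous on $H^1_\odd\setminus\{0\}$, and the condition $d<1$ is open.
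\end{proof}

\subsection{Monotonicity}

\begin{proposition}\label{prop:mono}
There exist $\delta>0$ and $0<\eta_0<\mu_0$ such that, for every $\eta\in[0,\eta_0]$ and every normalized odd solution with $\cE\le\eta^2$, we have for a.e.\ $t$
\begin{gather}
W'\le-\tfrac\kappa2|\mu|\ \text{ if }\mu\le-\eta,\qquad W'\ge\tfrac\kappa2\mu\ \text{ if }\eta\le\mu\le\mu_0,\label{eq:mono}\\
|\mu'|\lesssim|\mu|+\eta\ \text{ if }\mu\ge-1,\label{eq:mu}
\end{gather}
and for all $t$
\begin{equation}\label{eq:Wbd}
|W|+\|j\|_{L^1}\lesssim\min\{|\mu|+\eta,\ (1+|\mu|)^{1/2}\}.
\end{equation}
\end{proposition}

\begin{proof}
There is $\mu_1>0$, independent of $\delta$, with the following property. If $\eta\le|\mu|\le\mu_1$, then Lemma \ref{lem:var} gives $d\lesssim|\mu|$, $d<1$ and $|\cE|\lesssim\mu^2$. In this range \eqref{eq:K} and \eqref{eq:near} yield
\[
-C\delta|\mu|-C_\delta\mu^2\le W'-\kappa\mu\le C\delta|\mu|+C\mu^2.
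\]
Decrease $\mu_1$ so that $C\mu_1\le\kappa/4$. If $\mu\le-\mu_1$, then \eqref{eq:K} and \eqref{eq:far} yield
\[
W'-\kappa\mu\le(p-1)\eta_0^2+C\delta(1+|\mu|).
\]
Now \eqref{eq:mono} follows by choosing first $\delta$, then $\mu_0\le\mu_1$, and finally $\eta_0$ sufficiently small.

We have $|W|\lesssim\|j\|_{L^1}\lesssim\|j/|u|\|_{L^2}$, so \eqref{eq:Wbd} follows from Lemma \ref{lem:var} (3) and (4). Finally, energy conservation and \eqref{eq:laws} give
\[
\mu'=-2\int j\,\partial_x(|u|^{p-1})\,dx,
\]
first for $H^3$ solutions and then by approximation. If $\mu\ge-1$, then $\|u\|\lesssim1$, so $|\mu'|\lesssim\|j/|u|\|_{L^2}\lesssim|\mu|+\eta$.
\end{proof}

From now on $\delta$ and $\mu_0$ are fixed. We take $\mu_0$ so small that $|\mu|,\eta\le\mu_0$ implies $\|u\|_{L^{p+1}}\gtrsim1$ for normalized solutions with $\cE\le\eta^2$; this is possible by Lemma \ref{lem:var} (3). We may still decrease $\eta_0$.

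\section{Proof of blow-up}

Let $u$ and $\eta\in[0,\eta_0]$ be as in Proposition \ref{prop:mono}. We call a time interval \emph{monotone} if $\mu\le-\eta$ throughout it, or if $\eta\le\mu\le\mu_0$ throughout it.

\begin{lemma}\label{lem:return}
There is $C_*\ge1$ such that the following hold for $\eta_0$ small.
\begin{enumerate}
\item If $[t_1,t_2]$ is monotone and $|\mu(t_1)|=|\mu(t_2)|=\eta$, then $|\mu|\le C_*\eta$ on $[t_1,t_2]$.
\item No half line $[t_0,\infty)$ is monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
On a monotone interval $[t_1,t_2]$, \eqref{eq:mono} and \eqref{eq:Wbd} give
\begin{equation}\label{eq:key}
\int_{t_1}^{t_2}|\mu|\,dt\lesssim|\mu(t_1)|+|\mu(t_2)|.
\end{equation}

(1) As long as $|\mu|\le1$, \eqref{eq:mu} and \eqref{eq:key} give $|\mu(t)|\le\eta+C\int_{t_1}^{t_2}|\mu|\le C_*\eta$. If $C_*\eta_0<1$, then by continuity $|\mu|$ never reaches $1$.

(2) Suppose that $[t_0,\infty)$ is monotone. If $|\mu|\ge c>0$ for all large $t$, then $W'$ has a fixed sign and $|W'|\gtrsim_c1+|\mu|\gtrsim1+W^2$. This is impossible, because $\arctan W$ is bounded. Hence $\eta=0$, and $\mu(t_n)\to0$ for some $t_n\to\infty$. By \eqref{eq:Wbd} and \eqref{eq:key},
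\[
\int_{t_0}^\infty\|j\|_{L^1}\,dt\lesssim\int_{t_0}^\infty|\mu|\,dt<\infty.
\]
Let $0\le\varphi\le1$ be smooth, with $\varphi=0$ for $|x|\le1$ and $\varphi=1$ for $|x|\ge2$. By \eqref{eq:laws},
\[
\sup_{t\ge t_0}\int\varphi\Big(\frac xL\Big)|u(t)|^2dx\le\int\varphi\Big(\frac xL\Big)|u(t_0)|^2dx+\frac CL\int_{t_0}^\infty\|j\|_{L^1}\,dt.
\]
The right side tends to $0$ as $L\to\infty$. On the other hand, $d(t_n)\to0$ by Lemma \ref{lem:var} (3). By Lemma \ref{lem:var} (1), the centers of the solitons then tend to infinity. So the left side equals $M(u)$ for every $L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Normalize $u$ and take $\eta=0$. By \eqref{eq:GN}, $\mu(0)<0$. Lemma \ref{lem:var} gives $0<d(t)\lesssim|\mu(t)|$, so $\mu$ never vanishes. Hence $[0,T_+)$ is monotone, and $T_+<\infty$ by Lemma \ref{lem:return} (2). Time reversal gives $T_->-\infty$.
\end{proof}

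\section{Proof of the trichotomy}

\subsection{Scattering away from the solitons}

\begin{proposition}\label{prop:scat}
If $\eta_0$ is small, then there is $A<\infty$ such that every normalized odd solution with $\cE\le\eta_0^2$ and $\mu(t_0)\ge\mu_0$ satisfies
\[
\min\big\{\|u\|_{X(T_-,t_0)},\ \|u\|_{X(t_0,T_+)}\big\}\le A.
\]
\end{proposition}

\begin{proof}
Otherwise there are normalized odd solutions $u_n$ with $\limsup\cE(u_n)\le0$ and $\mu(u_n(0))\ge\mu_0$, whose $X$ norms tend to infinity in both time directions. We apply Proposition \ref{prop:profile}.

Each $\psi_n^k$ and $R_n^J$ is odd, has mass at most $2M(Q)+o(1)$, and satisfies $\|\partial_x\cdot\|_{L^2}^2\le2\|Q'\|_{L^2}^2-\mu_0+o(1)$. By \eqref{eq:GN}, all these terms have nonnegative energy for large $n$. Thus $\limsup_nE(\psi_n^k)\le2E(Q)$.

For a profile of the first kind, Proposition \ref{prop:known} (1) shows that $U^k$ scatters in both directions. For a profile of the second kind, the mass, energy and kinetic energy of $\psi_n^k$ are asymptotically twice those of $U^k(-t_n^k)$. So Proposition \ref{prop:known} (2) applies, and $U^k$ scatters in both directions unless $M(U^k)=M(Q)$.

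In that exceptional case, $\psi^k$ is the only nonzero profile. If $t_n^k\equiv0$, then $U^k$ scatters in at least one direction. If $-t_n^k\to\pm\infty$, then $U^k$ scatters as $t\to\pm\infty$ by its definition.

In every case, the last part of Proposition \ref{prop:profile} bounds the $X$ norm of $u_n$ in one time direction. This is a contradiction.
\end{proof}

\subsection{The one-pass theorem}

\begin{proposition}\label{prop:onepass}
Let $\eta_0$ be small and $0<\eta\le\eta_0$. Let $u$ be an odd solution with $\cE\le\eta^2$ and $|\mu(t_0)|\le\eta$. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\mu(t_1)>C_*\eta$ for some $t_1>t_0$, and $u$ scatters in positive time.
\item[(b)] $\mu(t_1)<-C_*\eta$ for some $t_1>t_0$, and $T_+<\infty$.
\item[(c)] $T_+=\infty$, $|\mu|\le C_*\eta$ on $[t_0,\infty)$, and $u$ does not scatter in positive time.
\end{enumerate}
\end{proposition}

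\begin{proof}
By scaling we may normalize $u$, and we may assume $C_*\eta_0<\mu_0$. If $|\mu|\le C_*\eta$ on $[t_0,T_+)$, then $u$ is bounded in $H^1$ and $\|u\|_{L^{p+1}}\gtrsim1$ there. So (c) holds. Otherwise $|\mu(t_1)|>C_*\eta$ for some $t_1>t_0$. Replace $t_0$ by the last time before $t_1$ at which $|\mu|=\eta$.

Suppose that $\mu(t_1)<0$. By Lemma \ref{lem:return} (1), $\mu$ cannot return to $-\eta$ after $t_1$. Thus $[t_0,T_+)$ is monotone, and $T_+<\infty$ by Lemma \ref{lem:return} (2).

Suppose that $\mu(t_1)>0$. Let $(t_0,t_2)$ be the maximal interval on which $\eta<\mu<\mu_0$. The solution is bounded in $H^1$ there, so Lemma \ref{lem:return} (2) gives $t_2<T_+$. If $\mu(t_2)=\eta$, then $t_2>t_1$, contrary to Lemma \ref{lem:return} (1). Hence $\mu(t_2)=\mu_0$.

By \eqref{eq:mu}, $t_2-t_0\gtrsim\log(\mu_0/\eta)$. Since $\|u\|_{L^{p+1}}\gtrsim1$ on $[t_0,t_2]$, we get $\|u\|_{X(t_0,t_2)}>A$ if $\eta_0$ is small. Proposition \ref{prop:scat} at time $t_2$ now gives $\|u\|_{X(t_2,T_+)}\le A$, so $u$ scatters.
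\end{proof}

\subsection{Local decay}

The next statement holds at any energy.

\begin{proposition}\label{prop:decay}
If $u$ is an odd solution bounded in $H^1$ on $[0,\infty)$, then $u(t)\to0$ locally uniformly in $x$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $P=i\partial_t+\partial_x^2$, and let $\delta_0$ be the Dirac mass at $x=0$. For an odd $H^3$ solution and $\gamma(t)=\partial_xu(t,0)$, we have
\[
Pu^++|u^+|^{p-1}u^+=\gamma(t)\delta_0,\qquad\frac d{dt}\int_0^\infty j\,dx=\Sigma(u)|_{x=0}=|\gamma(t)|^2.
\]
We approximate $u$ on $[0,T]$, take weak limits of $\gamma$ in $L^2(0,T)$, and let $T\to\infty$. It follows that the first equation holds for our solution with some $\gamma\in L^2(0,\infty)$.

Let $t_n\to\infty$. Since $u$ is bounded in $H^1$ and $\partial_tu$ in $H^{-1}$, a subsequence of $u^+(t+t_n,x)$ converges locally uniformly on $\R^2$ to some $v\in L^\infty_tH^1$. Since $\gamma(\cdot+t_n)\to0$ in $L^2_{\rm loc}$, we have $Pv=-|v|^{p-1}v$ on $\R^2$. Moreover $v=0$ for $x<0$. It remains to show that $v=0$. This is a standard unique continuation property (cf.\ \cite{SaSc87}), which we prove directly.

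Fix $L>2$ and put $\phi=x^2-R(x+t^2)$. We have $e^\phi Pe^{-\phi}=P_s+P_a$, where $P_s=P+\phi_x^2$ is symmetric and $P_a=-i\phi_t-2\phi_x\partial_x-\phi_{xx}$ is antisymmetric. Their commutator is
\[
[P_s,P_a]=-8\partial_x^2+8(2x-R)^2-2R.
\]
Hence, for $R$ large depending on $L$, every $g\in C_c^\infty(\R^2)$ supported in $|x|\le L+1$ satisfies
\[
R\|e^\phi g\|_{L^2(\R^2)}\le\|e^\phi Pg\|_{L^2(\R^2)}.
\]
Let $\zeta$ be smooth, with $\zeta=1$ on $(-\infty,L-1]$ and $\zeta=0$ on $[L,\infty)$. Then $g=\zeta(x+t^2)v$ has compact support and $g,Pg\in L^2$. By mollification the inequality holds for this $g$.

The function $Pg+|v|^{p-1}g$ is supported in $x+t^2\ge L-1$. For large $R$ we absorb the bounded potential $|v|^{p-1}$ and obtain $\|e^\phi g\|_{L^2}\le C_{L,v}\,e^{-R(L-1)}$. Letting $R\to\infty$ gives $v=0$ on $\{x+t^2\le L-2\}$. Since $L$ is arbitrary, $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
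Let $\varepsilon_0\le\eta_0^2$ and normalize $u$. If $\cE\le0$, then $\mu(0)\ne0$ by Lemma \ref{lem:var}. If $\mu(0)>0$, then $u$ scatters by Proposition \ref{prop:known} (1). If $\mu(0)<0$, then $K(u_0)<0$ by \eqref{eq:K}, and $u$ blows up by Theorem \ref{thm1}.

Now let $\eta=\cE^{1/2}>0$. Assume that $T_+=\infty$ and that $u$ does not scatter. Suppose first that $|\mu|>\eta$ on $[0,\infty)$. By Lemma \ref{lem:return} (2), $\mu$ is positive and $\mu(t_n)>\mu_0$ for some $t_n\to\infty$. Since $\|u\|_{X(t_n,\infty)}=\infty$, Proposition \ref{prop:scat} gives $\|u\|_{X(0,t_n)}\le A$ for all $n$. Then $u$ scatters, a contradiction.

Hence $|\mu(t_0)|\le\eta$ for some $t_0\ge0$, and we are in case (c) of Proposition \ref{prop:onepass}. By Lemma \ref{lem:var} (3), for $t\ge t_0$ there is $z(t)=(\theta(t),y(t))$ such that
\[
\|u(t)-e^{i\theta(t)}\cR_{y(t)}Q\|\le2\|\pi_{z(t)}u(t)-Q\|\le C_0\eta.
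\]
For small $\varepsilon_0$ this gives $y(t)>0$ and $|u(t,y(t))|\ge Q(0)/2$. So $y(t)\to\infty$ by Proposition \ref{prop:decay}.

The three cases exclude each other, since $\|u(t)\|_{L^\infty}$ tends to $0$ for a scattering solution but not for a trapped one.
\end{proof}

\section{The set of trapped solutions}

\subsection{Linearization}

The equation linearized at $e^{it}Q$ is $\partial_tg=\cL g:=L_-g_2-iL_+g_1$. Its flow preserves $\Phi$ and the associated bilinear form $\Phi(\cdot,\cdot)$. There exist $\nu>0$ and a nonzero Schwartz function $\cY=\cY_1+i\cY_2$ with $\cL\cY=\nu\cY$ and $\cL\bar\cY=-\nu\bar\cY$; see \cite{DuRo10,CFR22}.

The eigenvalue equation gives $\cY\perp Q$, $\Phi(\cY)=0$ and
\[
\Phi(\cY,\bar\cY)=2\Phi(\cY_1)=-2\langle L_-\cY_2,\cY_2\rangle<0.
\]
By \eqref{eq:coer}, $\Phi\ge0$ on $\{Q^p\}^\perp$. Hence $\lambda(\cY)=4\langle\cY_1,Q^p\rangle\neq0$, and we normalize $\lambda(\cY)=1$. Put $\ell(g)=\Phi(g,\bar\cY)/\Phi(\cY,\bar\cY)$, so that $\ell(\cY)=1$ and $\ell(\bar\cY)=0$.

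We shall use the standard bound
\begin{equation}\label{eq:lin}
\|e^{t\cL}g-e^{\nu t}\ell(g)\cY\|\lesssim(1+t)\|g\|\qquad(t\ge0).
\end{equation}
It suffices to check it on the invariant space of those $g$ that are $\Phi$-orthogonal to $\cY$ and $\bar\cY$. For such $g$, choose $\alpha\in\R$ with $g+\alpha\cY_1\perp Q^p$, and let $N=\operatorname{span}_\R\{iQ,Q'\}\subset\ker\cL$. By \eqref{eq:coer},
\[
\Phi(g)=\Phi(g+\alpha\cY_1)+\alpha^2|\Phi(\cY_1)|\gtrsim\dist(g,N)^2.
\]
So $\dist(e^{t\cL}g,N)\lesssim\|g\|$. The time derivatives of $\langle e^{t\cL}g,iQ\rangle$ and $\langle e^{t\cL}g,Q'\rangle$ are then $O(\|g\|)$, and \eqref{eq:lin} follows.

\begin{lemma}\label{lem:diff}
There is $C_1$ with the following property. For each $T\ge1$ there is $d_T>0$ such that, if $u,v$ are odd solutions with $\|\pi_zu(0)-Q\|\le d_T$ and $\|\pi_zv(0)-Q\|\le d_T$, then both exist on $[0,T]$, and $w(t)=e^{-it}\pi_z(v(t)-u(t))$ satisfies
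\[
\|w(T)-e^{\nu T}\ell(w(0))\cY\|\le C_1T\|w(0)\|.
\]
Moreover, for fixed $T$, $\|e^{-iT}\pi_zu(T)-Q\|\to0$ as $\|\pi_zu(0)-Q\|\to0$.
\end{lemma}

\begin{proof}
Consider sequences $u_n\neq v_n$ and $z_n=(\theta_n,y_n)$ with $\pi_{z_n}u_n(0)\to Q$ and $\pi_{z_n}v_n(0)\to Q$. Then $y_n\to\infty$, so $e^{i(t+\theta_n)}\cR_{y_n}Q$ solves \eqref{NLS} up to an error tending to $0$ in $H^1$. The nonlinearity is a $C^2$ map of $H^1$, with derivatives bounded on bounded sets. By Gronwall's inequality, $u_n$ and $v_n$ exist on $[0,T]$, and both $e^{-it}\pi_{z_n}u_n(t)$ and $e^{-it}\pi_{z_n}v_n(t)$ tend to $Q$ uniformly there. This proves the last assertion.

Divide the corresponding differences $w_n$ by $\|w_n(0)\|$. Then $w_n$ is bounded in $C([0,T];H^1)$. On the half line $x>-y_n$ it solves $\partial_tw_n=\cL w_n+o(1)$ with the Dirichlet condition, where the error is measured in $L^\infty_tH^1_0$. The linear Dirichlet flow preserves $\Phi$, so $\Phi(w_n(T))=\Phi(w_n(0))+o(1)$.

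Along a subsequence, $w_n(0)\rightharpoonup g$ with $\|g\|\le1$. Passing to the limit in the equation gives $w_n(t)\rightharpoonup e^{t\cL}g$ for each $t$. Since $\Phi-\|\cdot\|^2$ is weakly continuous,
\begin{align*}
\|w_n(T)-e^{T\cL}g\|^2&=\Phi(w_n(T))-\Phi(e^{T\cL}g)+o(1)\\
&=\Phi(w_n(0))-\Phi(g)+o(1)=1-\|g\|^2+o(1).
\end{align*}
With \eqref{eq:lin} and $\ell(w_n(0))\to\ell(g)$, we get $\limsup\|w_n(T)-e^{\nu T}\ell(w_n(0))\cY\|\le CT$, where $C$ is independent of $T$. The lemma follows by contradiction with $C_1=C+1$.
\end{proof}

Let $\eta$ be small and $d(u(0))<\eta$. By Lemma \ref{lem:var} (2), Proposition \ref{prop:onepass} applies at $t_0=0$ with $C\eta$ in place of $\eta$. So there is $C_2$, independent of $\eta$, such that in positive time
\begin{equation}\label{eq:exit}
\begin{aligned}
u\text{ scatters}&\iff\mu(t)>C_2\eta\text{ for some }t>0,\\
u\text{ blows up}&\iff\mu(t)<-C_2\eta\text{ for some }t>0.
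\end{aligned}
\end{equation}
In particular, scattering and blow-up are both open conditions on $\{d<\eta\}$. In the remaining case,
\begin{equation}\label{eq:stay}
d(u(t))\lesssim\eta\qquad\text{for all }t\ge0.
\end{equation}
Indeed, Lemma \ref{lem:var} (3) gives this for the normalized solution. The scaling parameter is $1+O(\eta)$, and rescaling $Q$ by it changes $Q$ by $O(\eta)$ in $H^1$.

\subsection{The nine sets}

\begin{proof}[Proof of Theorem \ref{thm3} (1)]
We choose $T$ large, then $\eta$ small, and then $y$ large. For $s\in I:=[-1,1]^2$, let $v_s$ be the solution with data
\[
f_s=\cR_y\big(Q+\eta(s_1\cY+s_2\bar\cY)\big).
\]
Let $z=(0,y)$. For $y$ large we have
\[
\|\pi_zf_s-Q-\eta(s_1\cY+s_2\bar\cY)\|\le\eta^2,\qquad\|e^{-iT}\pi_zv_0(T)-Q\|\le\eta^2.
\]
Thus $d(f_s)\lesssim\eta$ and $\cE(f_s)\lesssim\eta^2$, so $\cE(f_s)<\varepsilon$ for small $\eta$. Lemma \ref{lem:diff}, applied to $v_0$ and $v_s$, and Lemma \ref{lem:var} (2) give
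\[
\mu(v_s(T))=-e^{\nu T}\eta s_1+O(T\eta)+O_T(\eta^2).
\]
By \eqref{eq:exit}, $v_s$ blows up in positive time if $s_1=1$ and scatters if $s_1=-1$. Complex conjugation exchanges $s_1$ and $s_2$. So $v_s$ blows up in negative time if $s_2=1$ and scatters if $s_2=-1$.

Let $B_\pm$ and $S_\pm$ be the sets of $s\in I$ for which $v_s$ blows up, respectively scatters, in the direction $\pm$. They are relatively open. The continuous function
\[
\phi_\pm(s)=\dist(s,I\setminus B_\pm)-\dist(s,I\setminus S_\pm)
\]
is positive on $B_\pm$ and negative on $S_\pm$. By Theorem \ref{thm2}, it vanishes exactly when $v_s$ is trapped in that direction.

The corners of $I$ give the four combinations without trapping. The intermediate value theorem on the sides gives the four with trapping in exactly one direction. The Poincar\'e--Miranda theorem gives a common zero of $\phi_+$ and $\phi_-$, which is the ninth.
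\end{proof}

\subsection{The Lipschitz hypersurface}

\begin{lemma}\label{lem:cone}
There is $c_0>0$ such that the following holds for small $\eta$. Let $u,v$ be odd solutions with $\|\pi_zu(0)-Q\|<\eta$ and $\|\pi_zv(0)-Q\|<\eta$. Suppose that $u$ is trapped in positive time and that
\[
\|\pi_z(v(0)-u(0))-s\cY\|\le c_0|s|
\]
for some real $s\ne0$. Then, in positive time, $v$ blows up if $s>0$ and scatters if $s<0$.
\end{lemma}

\begin{proof}
Fix $c_0$ so small that $\|w-s\cY\|\le c_0|s|$ implies $\|w\|\approx|s|$ and $\ell(w)/s,\ \lambda(w)/s\in[\frac12,\frac32]$. Fix $T\ge1$ with $e^{\nu T}\ge4$ and $C_1T(\|\cY\|+c_0)\le c_0e^{\nu T}/4$. Let $\Lambda$ be a large constant, and let $\eta$ be small depending on $T$ and $\Lambda$.

By \eqref{eq:stay} there are $z_k$, with $z_0=z$, such that $\|\pi_{z_k}u(kT)-Q\|\lesssim\eta$. Put $w_k=\pi_{z_k}(v(kT)-u(kT))$ and $s_0=s$. Suppose that
\begin{equation}\label{eq:cone}
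\|w_k-s_k\cY\|\le c_0|s_k|
\end{equation}
and $|s_k|\le\Lambda\eta$. Set $s_{k+1}=e^{\nu T}\ell(w_k)$, so that $2\le s_{k+1}/s_k\le2e^{\nu T}$. Lemma \ref{lem:diff} gives
\[
\big\|e^{-iT}\pi_{z_k}(v-u)((k+1)T)-s_{k+1}\cY\big\|\le\tfrac12c_0|s_{k+1}|.
\]
Both $e^{-iT}\pi_{z_k}$ and $\pi_{z_{k+1}}$ bring $u((k+1)T)$ within $o(1)$ of $Q$ as $\eta\to0$, uniformly in $k$. Hence they differ by a phase rotation and a translation of size $o(1)$. This isometry moves $\cY$ by less than $c_0/2$. So \eqref{eq:cone} holds for $k+1$.

Since $|s_0|\lesssim\eta$, we reach some $k\ge1$ for which \eqref{eq:cone} holds, $s_k$ has the sign of $s$, and $\Lambda\eta<|s_k|\le2e^{\nu T}\Lambda\eta$. By Lemma \ref{lem:var} (2),
\[
\mu(v(kT))=-\lambda(w_k)+O(\eta)+O_{T,\Lambda}(\eta^2).
\]
As $\lambda(w_k)/s_k\ge1/2$, the conclusion follows from \eqref{eq:exit} if $\Lambda$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (2)]
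Fix a small $\eta$ as in Lemma \ref{lem:cone}, and let $\varepsilon_0\ll\eta^2$. A fixed scaling and the flow for a fixed time are locally bi-Lipschitz homeomorphisms of $H^1_\odd$. They preserve $\cE$ and the three behaviors. So we may assume that $\|\pi_zu_0-Q\|<\eta/2$ for some $z=(\theta,y)$. By Lemma \ref{lem:var} (1), $y$ is large, so $Z=e^{i\theta}\cR_y\cY$ satisfies $\|\pi_zZ-\cY\|\le c_0/2$. Let $H$ be a closed complement of $\R Z$ in $H^1_\odd$.

Fix $r>0$ so small that the segment $u_0+[-r,r]Z$ lies in the open set where $\cE<\varepsilon_0$ and $\|\pi_z\cdot-Q\|<\eta$. By Lemma \ref{lem:cone}, the data $u_0+rZ$ blow up and the data $u_0-rZ$ scatter. By \eqref{eq:exit}, the same holds for $u_0+h\pm rZ$ when $h\in H$ is small.

Since a segment is connected, $u_0+h+\psi(h)Z$ is trapped for some $\psi(h)\in(-r,r)$. By Lemma \ref{lem:cone}, the data $u_0+h+sZ$ with $|s|\le r$ blow up if $s>\psi(h)$ and scatter if $s<\psi(h)$. Applied to two trapped points, the same lemma forces
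\[
\tfrac12c_0|\psi(h)-\psi(h')|\le\|\pi_z(h-h')\|\le\|h-h'\|.
\]
Thus $\psi$ is Lipschitz, and $u_0+h+sZ\mapsto(h,s-\psi(h))$ is the required map.
\end{proof}

\end{document}
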